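\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\vep}{\varepsilon}
\newcommand{\Pf}{\par\noindent{\bf Proof. }}
\newcommand{\fine}{\hfill$\Box$\par\medskip}
\newtheorem{defi}{Definition}[section]
\newtheorem{tho}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}
\title{On the optimal space-time decay of suitable weak solutions\\
to the Navier-Stokes Cauchy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract} - {\small Let the initial velocity be $O(|x|^{-\alpha})$
and small in $L^3$ outside a ball $B_R$, with arbitrary energy $E$ inside it. For
$\alpha\in[0,4)$, every suitable weak solution is shown to be
$O((|x|+\sqrt t)^{-\alpha})$ outside the set $|x|\le R+KE^{1/2}t^{1/4}$,
$t\le K^4E^2$, where $K$ is an absolute constant. The total energy may be
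infinite. The range of exponents is optimal, and for $\alpha\in[4,5)$ we give
necessary and sufficient conditions for the estimate. A family of viscous vortex
rings shows that the distance $E^{1/2}t^{1/4}$ is optimal as well.}

\section{Introduction}
We are concerned with the pointwise decay of weak solutions to
\begin{equation}\label{NS}
\begin{array}{l}
v_t+v\cdot\nabla v+\nabla\pi_v=\Delta v,\quad\nabla\cdot v=0
\quad\mbox{in }(0,\infty)\times\R^3,\\
v(0,x)=v_0(x)\quad\mbox{in }\R^3,
\end{array}
\end{equation}
where $v$ is the velocity and $\pi_v$ the pressure. We write $B(x,\rho)$ for a
ball, $B_\rho:=B(0,\rho)$, $\|\cdot\|_p$ for the norm of $L^p(\R^3)$,
$\mathcal R_j$ for the Riesz transforms, and $\Gamma(x):=(4\pi|x|)^{-1}$.
Repeated indices are summed. The local energy is
$$e(x,\rho,t):=\sup_{0<s\le t}\int_{B(x,\rho)}|v(s)|^2dy
+\int_0^t\!\!\int_{B(x,\rho)}|\nabla v|^2dyds .$$

\begin{defi}\label{SWS}
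Let $v_0$ be divergence free, with $\sup_x\|v_0\|_{L^2(B(x,1))}<\infty$. We call
$(v,\pi_v)$ a suitable weak solution to \eqref{NS} if
\begin{itemize}
\item[i)] $\sup_xe(x,1,t)<\infty$ for all $t>0$,
$\pi_v\in L^{3/2}_{loc}([0,\infty)\times\R^3)$, and the equations hold in the
sense of distributions;
\item[ii)] $v$ is weakly continuous in time with values in $L^2_{loc}$, and
$v(t)\to v_0$ in $L^2_{loc}$ as $t\to0$;
\item[iii)] for all $t>0$ and all nonnegative
$\phi\in C_0^\infty(\R\times\R^3)$,
\begin{equation}\label{LEI}
\begin{split}
\int|v(t)|^2\phi(t)dx&+2\int_0^t\!\!\int|\nabla v|^2\phi\,dxds
\le\int|v_0|^2\phi(0)dx\\
&+\int_0^t\!\!\int\big[|v|^2(\phi_s+\Delta\phi)
+(|v|^2+2\pi_v)v\cdot\nabla\phi\big]dxds;
\end{split}
\end{equation}
\item[iv)] for all $x$ and $\rho>0$ there is
$\bar\pi\in L^{3/2}_{loc}([0,\infty))$ such that, for $y\in B(x,2\rho)$,
\begin{equation}\label{PR}
\begin{split}
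\pi_v(t,y)-\bar\pi(t)={}&\mathcal R_j\mathcal R_k(v_jv_k1_{B(x,4\rho)})(t,y)\\
&+\int_{|z-x|>4\rho}\big[\partial_j\partial_k\Gamma(y-z)
-\partial_j\partial_k\Gamma(x-z)\big](v_jv_k)(t,z)dz .
\end{split}
\end{equation}
\end{itemize}
\end{defi}
These are the local energy solutions of Lemari\'e-Rieusset \cite{LR}, as
formulated in \cite{KMT}. They exist globally for all divergence free
$v_0\in L^2+L^3$. They include the finite energy suitable weak solutions of
\cite{CKN,CM}, whose pressure is $\mathcal R_j\mathcal R_k(v_jv_k)$.

Suppose that $|v_0(x)|\le V|x|^{-\alpha}$ for $|x|>R_0$. For regular solutions
the persistence of this decay has been studied at length. Miyakawa \cite{M}
obtained the bound $(1+|x|+\sqrt t)^{-\alpha}$ up to $\alpha=4$, under smallness
and decay assumptions on the heat flow of $v_0$; see also \cite{AGSS,KT}.
Brandolese and Vigneron \cite{BV} found the profile at spatial infinity. Higher
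order expansions, valid during the life span of a strong solution, are given in
\cite{CQX}.

These results do not cover a solution that may be singular. For such solutions
the best estimate known to us is due to Crispo and Maremonti \cite{CM}: if
$v_0\in L^2$ and $\alpha\in[1,3)$, a suitable weak solution satisfies
\begin{equation}\label{CM}
|v(t,x)|\le c|x|^{-\alpha},\qquad t>0,\ |x|>MR_0 .
\end{equation}
Here $M$ has to be read as depending on the data.\footnote{The statement in
\cite{CM} calls $M$ independent of $v_0$, but the proof (Lemmas 2.1 and 2.3
there) selects it in terms of $V$ and $\|v_0\|_2$. An $M$ independent of $v_0$
would give, by translation, global regularity for all data in $C_0^\infty$.}
In exterior domains Deuring \cite{D} obtained the exponent
$\min\{\alpha,\frac{13}5\}$ for more regular data.

We determine the exact range of exponents for which \eqref{CM} always holds. We
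also remove the assumption of finite energy, and we replace the radius $MR_0$ by
a time dependent one of optimal growth. Our assumption is that $v_0$ is
divergence free and, for some positive $V,R,E$,
\begin{equation}\label{H}
|v_0(x)|\le V|x|^{-\alpha}\ \mbox{ for }|x|>R,\qquad
\|v_0\|_{L^3(|x|>R)}\le\vep_0,\qquad\int_{B_R}|v_0|^2dx\le E .
\end{equation}
The second condition only serves to select $R$. It holds for large $R$ whenever
$\alpha>1$. It also holds for large $R$ whenever $\alpha\ge0$ and $v_0\in L^2$,
because
\begin{equation}\label{TAIL}
\|v_0\|^3_{L^3(|x|>R)}\le VR^{-\alpha}\|v_0\|^2_{L^2(|x|>R)} .
\end{equation}
We define the truncated angular momentum and, when the energy is finite, the
energy matrix:
$$A(r):=\int_{B_r}y\times v_0(y)dy,\qquad
\mathcal M(t):=\int_0^t\!\!\int_{\R^3}v\otimes v\,dyds .$$
Our main result is the following.

\begin{tho}\label{T1}
There are absolute constants $\vep_0,K>0$ with the following property. Let $v_0$
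satisfy \eqref{H} with $\alpha\in[0,5)$, and let $(v,\pi_v)$ be any suitable weak
solution. Then $v$ is continuous, and $|v(t,x)|\le t^{-1/2}$, in
$$\Omega:=\big\{(t,x)\in(0,\infty)\times\R^3:\
|x|>R+KE^{\frac12}t^{\frac14}\ \mbox{ or }\ t>K^4E^2\big\}.$$
Moreover, the estimate
\begin{equation}\label{DEC}
|v(t,x)|\le c\,(|x|+\sqrt t)^{-\alpha}\quad\mbox{for all }(t,x)\in\Omega
\end{equation}
\begin{itemize}
\item[i)] always holds if $\alpha\in[0,4)$, with $c$ depending only on
$\alpha,V,R,E$;
\item[ii)] holds with some $c$ for $\alpha=4$ if and only if
$\sup_r|A(r)|<\infty$;
\item[iii)] holds with some $c$ for $\alpha\in(4,5)$ if and only if
$\lim_{r\to\infty}A(r)=0$ and $\mathcal M(t)$ is a multiple of the identity for
all $t>0$.
\end{itemize}
\end{tho}
The set $\Omega$ contains $(0,\infty)\times\{|x|>R+K^2E\}$. So, by \eqref{TAIL},
item i) contains \eqref{CM} and the space-time estimates of
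\cite[Corollary 1.1]{CM}.

The range in i) cannot be enlarged. For $v_0=(1+|x|^2)^{-5/2}e_3\times x$ we have
$\alpha=4$ and $|A(r)|\sim\frac{8\pi}3\log r$, so \eqref{DEC} fails. The proof
shows that it fails on $|x|=\sqrt t$, so \eqref{CM} fails too. For
$v_0=e_3\times\nabla\phi\ne0$, $\phi\in C_0^\infty$, both estimates fail for
every $\alpha>4$, because $t^{-1}\mathcal M(t)$ tends, as $t\to0$, to the
nonscalar matrix $\int v_0\otimes v_0\,dy$. For regular solutions this second
obstruction is known, see \cite{BM,BV}. Its counterpart for the $L^2$ decay is in
\cite{MS}.

Items ii) and iii) follow from an expansion which is uniform in space and time.
Let $w:=e^{t\Delta}v_0$, and let $F(t,x)$ be the kernel of
$e^{t\Delta}P\nabla\cdot$, where $P$ is the Leray projector.

\begin{tho}\label{T2}
In the setting of Theorem \ref{T1}, let $\alpha>\frac52$, $0<\delta\le1$ and
$\delta<2\alpha-5$. Then, with $c$ depending only on $\alpha,\delta,V,R,E$,
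\begin{equation}\label{PRO}
|v(t,x)-w(t,x)+F(t,x):\mathcal M(t)|\le c\,(|x|+\sqrt t)^{-4-\delta}
\quad\mbox{for all }(t,x)\in\Omega .
\end{equation}
\end{tho}
Thus the spatial profile of \cite{BV} survives any singularity, and the large
time profile of Fujigaki and Miyakawa \cite{FM} holds pointwise for weak
solutions.

Finally, the growth of the excluded ball is optimal up to the value of $K$.

\begin{tho}\label{T3}
There is an absolute constant $\kappa>0$ with the following property. For every
$N\ge1$ there exist a datum satisfying \eqref{H} with $\alpha=3$ and
$E=\|v_0\|_2^2$, a corresponding global smooth solution, and a point $(t,x)$ with
$0<t<E^2/N$, such that
$$|x|>NR+\kappa E^{\frac12}t^{\frac14}\qquad\mbox{and}\qquad
|v(t,x)|>Nt^{-\frac12}.$$
\end{tho}

The general scheme, partial regularity followed by the representation formula, is
that of \cite{CM}. We carry out both steps differently. For the first we
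propagate the quantity $\rho^{-2}e(x,\rho,t)$. The a priori bound for it is
essentially that of Bradshaw, Kukavica and Tsai \cite{BKT}, who used it to
construct global solutions. We center it at the point under study and combine it
with $\vep$-regularity, as Kang, Miura and Tsai \cite{KMT} do with other scaled
energies. For the second step, a single absorption argument in a parabolic
cylinder replaces the bootstrap on the exponent of decay.

Two earlier results are close to the regularity statement in Theorem \ref{T1}.
Tao's localization of the enstrophy \cite[Theorem 10.1]{T} requires a margin
larger than $C(E+E^{1/2}t^{1/4})$, with $E$ the total energy. This margin does
not vanish as $t\to0$. In \cite[Theorem 3.1]{KMT}, which covers general uniformly
locally square integrable data, regularity at unit distance from a region of
large energy $E$ is obtained for a time of order $E^{-6}$. For the data
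\eqref{H}, Theorem \ref{T1} gives a time of order $E^{-2}$.

The paper is organized as follows. Sec.\,2 lists the known results on weak
solutions that we need, and sec.\,3 treats the linear problem. In sec.\,4 we
locate the regular region. In sec.\,5 we prove the local pointwise estimate. The
theorems are proved in sec.\,6, 7 and 8.

\section{Preliminary results on suitable weak solutions}
Until the end of sec.\,7, $v_0$ satisfies \eqref{H} with $\alpha\in[0,5)$, and
$(v,\pi_v)$ is a suitable weak solution. The letter $C$ denotes absolute
constants, and $c$ denotes constants depending only on $\alpha,V,R,E$ (and on
$\delta$ in sec.\,7). The numbers $\vep_0\le1$ and $K\ge1$ are fixed in Lemma
\ref{LOC}; no constant $C$ that appears before that choice depends on them. We
set
$$\sigma=\sigma(t,x):=\max\{|x|,|t|^{\frac12}\},\qquad
d=d(t,x):=\max\{|x|-R,t^{\frac12}\}.$$
The function $\sigma$ satisfies the triangle inequality, and
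$|d(t,x)-d(s,y)|\le\sigma(t-s,x-y)$. Also $\sigma-R\le d\le\sigma$, and
$\Omega=\{t>0,\ d>KE^{1/2}t^{1/4}\}$.

\begin{lemma}\label{EPS}
There is an absolute $\vep_1>0$ with the following property. If $0<r^2\le t$,
$\bar\pi\in L^{3/2}(0,t)$ and
$$\frac1{r^2}\int_{t-r^2}^t\int_{B(x,r)}
\big(|v|^3+|\pi_v-\bar\pi|^{\frac32}\big)dyds\le\lambda^3\le\vep_1,$$
then $v$ is continuous and $|v|\le C\lambda/r$ in
$(t-\frac{r^2}4,t)\times B(x,\frac r2)$.
\end{lemma}
\Pf This is Proposition 1 of \cite{CKN}, in the form of \cite[Theorem 15.3]{RRS}
and \cite[Lemma 2.3]{KMT}. For the continuity see \cite{Lin}.\fine

\begin{lemma}\label{APR}
Let $n(\rho):=\sup_x\rho^{-1}\int_{B(x,\rho)}|v_0|^2dy$. Then
$e(x,\rho,t)\le C\rho\,n(\rho)$ for all $x$, provided that
$C(1+n(\rho)^2)t\le\rho^2$.
\end{lemma}
\Pf See \cite{LR,JS}, or rescale \cite[Lemma 2.2]{KMT}.\fine

In particular $v=0$ if $v_0=0$, and we exclude this case. By \eqref{H} and
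H\"older's inequality,
\begin{equation}\label{MOR}
\int_{B(x,\rho)\setminus B_R}|v_0|^2dy\le2\vep_0^2\rho
\quad\mbox{for all }x\mbox{ and }\rho .
\end{equation}
Hence $n(\rho)\le2+E/\rho$, and Lemma \ref{APR} gives
\begin{equation}\label{INF}
\lim_{\rho\to\infty}\rho^{-2}e(x,\rho,t)=0\quad\mbox{for all }x\mbox{ and }t .
\end{equation}

\section{Estimates for the Stokes Cauchy problem}
Let $H(t,x):=(4\pi t)^{-3/2}e^{-|x|^2/4t}$, so that $w(t)=H(t)*v_0$. The kernel
$F$ is the gradient of the Oseen tensor:
$$F_{ijk}:=\delta_{ij}\partial_kH+\partial_i\partial_j\partial_k(\Gamma*H),\qquad
(F:\mathcal M)_i:=F_{ijk}\mathcal M_{jk}.$$
We use the classical bounds (see \cite{LR,CM}), for $2k+|\beta|\le2$,
\begin{equation}\label{KER}
|\partial_t^k\partial_x^\beta H|\le C\sigma^{-3-2k-|\beta|},\qquad
|\partial_t^k\partial_x^\beta F|\le C\sigma^{-4-2k-|\beta|}.
\end{equation}
They give $\|F(t)\|_1\le Ct^{-1/2}$ and $\|F(t)\|_2\le Ct^{-5/4}$. Since
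$-\Delta(\Gamma*H)=H$ and
$(\Gamma*H)(t,x)=\Gamma(x)\,{\rm erf}(|x|/2\sqrt t)$, we also have
\begin{equation}\label{FAR}
F:I=0,\qquad\lim_{\lambda\to\infty}\lambda^4F_{ijk}(t,\lambda x)
=\partial_i\partial_j\partial_k\Gamma(x)\quad\mbox{for }x\ne0 .
\end{equation}

The next lemma uses, in truncated form, the well known cancellation of the
moments of a divergence free field (cf. \cite{M}).

\begin{lemma}\label{HEAT}
For all $t>0$ and all $x$,
\begin{equation}\label{W0}
|w(t,x)|\le VR^{-\alpha}+CE^{\frac12}t^{\frac34}d^{-3}.
\end{equation}
If $\sigma\ge2R$, then
\begin{equation}\label{W1}
\big|w(t,x)-\tfrac12\nabla H(t,x)\times A(\tfrac\sigma2)\big|\le c\sigma^{-\alpha}.
\end{equation}
If $\sigma\ge2R$ and $\alpha<4$, then $|w(t,x)|\le c\sigma^{-\alpha}$.
\end{lemma}
\Pf Estimate \eqref{W0} follows from \eqref{H} and from
$$\|H(t,x-\cdot)\|_{L^2(B_R)}\le Ct^{-\frac34}e^{-d^2/8t}\le Ct^{\frac34}d^{-3}.$$
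Now let $r:=\sigma/2\ge R$. The region $|y|>r$ contributes at most $Vr^{-\alpha}$
to $w(t,x)$. For $|y|<r$ we have $\sigma(t,x-y)\ge r$. Set $g:=\nabla H(t,x)$.
Taylor's formula and \eqref{KER} give
\begin{equation}\label{TAY}
\Big|w(t,x)-H(t,x)\!\int_{B_r}\!v_0dy+\!\int_{B_r}\!(y\cdot g)v_0dy\Big|
\le\frac V{r^\alpha}+\frac C{r^5}\!\int_{B_r}\!|y|^2|v_0|dy\le\frac c{r^\alpha},
\end{equation}
where we used $\alpha<5$. Take $\chi\in C_0^\infty(B_{2r})$ with $0\le\chi\le1$,
$\chi=1$ on $B_r$ and $|\nabla\chi|\le C/r$. Since $\nabla\cdot v_0=0$, for every
polynomial $h$
$$\int_{B_r}v_0\cdot\nabla h\,dy
=-\int_{B_{2r}\setminus B_r}v_0\cdot\nabla(\chi h)dy .$$
The choices $h=y_i$ and $h=y_iy_j$ yield
$$\Big|\int_{B_r}v_0dy\Big|\le CVr^{3-\alpha},\qquad
\Big|\int_{B_r}(y_iv_{0j}+y_jv_{0i})dy\Big|\le CVr^{4-\alpha}.$$
We insert these bounds and \eqref{KER} in \eqref{TAY}, and use the identity
$$2(y\cdot g)v_0=\big[(y\cdot g)v_0+(v_0\cdot g)y\big]-g\times(y\times v_0).$$
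This proves \eqref{W1}. For $\alpha<4$ we have
$|A(r)|\le\int_{B_r}|y||v_0|dy\le cr^{4-\alpha}$, which gives the last
claim.\fine

\section{Propagation of the local energy}
We set
$$\mu(x,r):=\sup_{\rho\ge r}\frac1{\rho^2}\int_{B(x,\rho)}|v_0|^2dy .$$
Estimate \eqref{E1} below is a version, for concentric balls, of the a priori
bound in \cite[sec.\,3]{BKT}. We prove it by induction on the radius.

\begin{lemma}\label{EN}
There is an absolute $\vep_2>0$ with the following property. If $0<t\le r^2$ and
$m:=\mu(x,r)\le\vep_2t^{-1/2}$, then
\begin{gather}
e(x,\rho,t)\le Cm\rho^2\quad\mbox{for all }\rho\ge r,\label{E1}\\
\int_0^t\!\!\int_{\R^3}\frac{|v(s,z)|^2}{(r+|x-z|)^4}dzds\le Ctr^{-2}m .\label{E2}
\end{gather}
If moreover $r=\sqrt t$, then $v$ is continuous and $|v|^2\le Cmt^{-1/2}$ in
$(\frac34t,t)\times B(x,\frac r2)$.
\end{lemma}
\Pf Let $q(\rho):=\sup_{\rho'\ge\rho}(\rho')^{-2}e(x,\rho',t)$. This function is
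nonincreasing. By \eqref{INF} it is finite and tends to zero at infinity. Summing
over dyadic shells, we get
\begin{equation}\label{DYA}
\int_{\R^3}(\rho+|x-z|)^{-4}|v(s,z)|^2dz\le C\rho^{-2}q(\rho),\qquad0<s\le t .
\end{equation}
Let $\rho\ge r$ and $B:=B(x,4\rho)$, and note that $t\rho^{-3/2}\le t^{1/4}$. We
integrate in time the Gagliardo-Nirenberg inequality
$$\|v\|^3_{L^3(B)}\le C\|v\|_{L^2(B)}^{\frac32}\|\nabla v\|_{L^2(B)}^{\frac32}
+C\rho^{-\frac32}\|v\|^3_{L^2(B)}$$
and obtain $\int_0^t\!\int_B|v|^3\le Ct^{1/4}e(x,4\rho,t)^{3/2}$. By the
Calder\'on-Zygmund theorem, the first term on the right of \eqref{PR} has
$L^{3/2}$ norm at most $C\|v\|^2_{L^3(B)}$. The kernel in the second term is
bounded by $C\rho|x-z|^{-4}$, so by \eqref{DYA} that term is at most
$C\rho^{-1}q(4\rho)$. Therefore
\begin{equation}\label{CUB}
\int_0^t\!\!\int_{B(x,2\rho)}\big(|v|^3+|\pi_v-\bar\pi|^{\frac32}\big)dyds
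\le Ct^{\frac14}\rho^3q(4\rho)^{\frac32}.
\end{equation}
In \eqref{LEI} we may replace $\pi_v$ by $\pi_v-\bar\pi$. We take
$0\le\phi\le1$ independent of time on $[0,t]$, equal to $1$ on $B(x,\rho)$,
supported in $B(x,2\rho)$, and with $\rho|\nabla\phi|+\rho^2|\Delta\phi|\le C$.
Young's inequality and \eqref{CUB} give, with an absolute $C_1\ge1$,
\begin{equation}\label{REC}
\rho^{-2}e(x,\rho,t)\le8m
+C_1\big(t\rho^{-2}+t^{\frac14}q(4\rho)^{\frac12}\big)q(4\rho),\qquad\rho\ge r .
\end{equation}
The right-hand side is nonincreasing in $\rho$, so it also bounds $q(\rho)$.

Set $\Lambda:=2C_1^{1/2}$ and require $16C_1\vep_2^{1/2}\le1$. If
$\rho\ge\Lambda r$ and $q(4\rho)\le16m$, then \eqref{REC} gives
$q(\rho)\le8m+4m+4m=16m$. Since $q(4^k\Lambda r)\le16m$ for large $k$, downward
induction yields $q(\Lambda r)\le16m$. Hence $q(r)\le16\Lambda^2m$. This is
\eqref{E1}, and \eqref{E2} follows from \eqref{DYA}.

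If $r=\sqrt t$, then \eqref{CUB} with $\rho=r$ gives the assumption of Lemma
\ref{EPS} with $\lambda=C(mt^{1/2})^{1/2}$, provided that $\vep_2$ is small
enough. This proves the last claim.\fine

From now on we assume that
$$\eta:=2\vep_0^2+4K^{-2}\le\vep_2,$$
and we set $\Omega':=\{t>0,\ d>\frac12KE^{1/2}t^{1/4}\}\supset\Omega$.

\begin{lemma}\label{REG}
The field $v$ is continuous in $\Omega'$. For $(t,x)\in\Omega'$,
\begin{equation}\label{R1}
\mu(x,\sqrt t)\le\eta t^{-\frac12},\qquad
|v(t,x)|^2\le C\mu(x,\sqrt t)\,t^{-\frac12}\le C\eta t^{-1}.
\end{equation}
\end{lemma}
\Pf A ball $B(x,\rho)$ with $\rho\ge\sqrt t$ can meet $B_R$ only if $\rho\ge d$.
Hence, by \eqref{MOR},
\begin{equation}\label{MU}
\mu(x,r)\le2\vep_0^2r^{-1}+Ed^{-2}\quad\mbox{for all }r\ge\sqrt t .
\end{equation}
This gives the first inequality in \eqref{R1}. So Lemma \ref{EN}, with
$r=\sqrt t$, applies at every point of the open set $\Omega'$. Applied at
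$(t',x)$, with $t'$ slightly larger than $t$, it gives continuity near $(t,x)$.
Applied at $(t,x)$, it then gives the bound on $|v(t,x)|$.\fine

\begin{coro}\label{FE}
If $v_0\in L^2$, then $\|v(t)\|_2\le C\|v_0\|_2$ for all $t>0$, and
$\|v(t)\|_\infty\le C\|v_0\|_2t^{-3/4}$ for $t\ge\vep_2^{-2}\|v_0\|_2^4$.
\end{coro}
\Pf Now $\mu(x,r)\le r^{-2}\|v_0\|_2^2$. For the first bound let
$\rho=r\to\infty$ in \eqref{E1}. For the second use the last claim of Lemma
\ref{EN} at the time $\frac54t$.\fine

\section{Representation formula and a local pointwise estimate}
\begin{lemma}\label{REP}
For all $t>0$ and almost all $x$,
\begin{equation}\label{RF}
v(t,x)=w(t,x)-\int_0^t\!\!\int_{\R^3}F(t-s,x-y):(v\otimes v)(s,y)\,dyds .
\end{equation}
\end{lemma}
\Pf This is known, see \cite{LR,BT}; we recall the argument. For a smooth
compactly supported field $\varphi$, the function $\nabla\cdot\varphi$ has zero
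mean. So \eqref{PR} gives
$\int\pi_v\nabla\cdot\varphi=\int v_jv_k\,\partial_j\partial_k\Gamma*\nabla\cdot\varphi$.
By i) and ii) of Definition \ref{SWS},
$$\Big[\int v\cdot\varphi\,dy\Big]_0^t=\int_0^t\!\!\int
\big[v\cdot(\varphi_s+\Delta\varphi)
+v_jv_k(\partial_k\varphi_j+\partial_j\partial_k\Gamma*\nabla\cdot\varphi)\big]dyds .$$
The map $\varphi\mapsto(1+|y|)^4\partial_j\partial_k\Gamma*\nabla\cdot\varphi$ is
continuous from the Schwartz class into $L^\infty$, and
$\int(1+|y|)^{-4}|v(s)|^2dy$ is bounded on $(0,t)$. By density we may thus take
$\varphi(s)=H(t-s)*\psi$ with $\psi\in C_0^\infty$. Since $F$ is odd in $x$, the
result is \eqref{RF} tested against $\psi$. The use of Fubini's theorem is
justified by
$\int_{B(x_0,1)}|F(\tau,x-y)|dx\le C(1+\tau^{-1/2})(1+|x_0-y|)^{-4}$.\fine

Since $v$ is continuous in $\Omega'$, the bounds that we derive from \eqref{RF}
hold there at every point. For fixed $(t,x)$ we set
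$$Q(\rho):=\{(s,y):\ 0<s\le t,\ \sigma(t-s,x-y)<\rho\}.$$

\begin{lemma}\label{LOC}
The absolute constants $\vep_0$ and $K$ can be chosen so that, for all
$(t,x)\in\Omega$, we have $|v(t,x)|\le t^{-1/2}$ and
\begin{equation}\label{L1}
|v(t,x)|\le C(W+J),\quad W:=\sup_{Q(d/2)}|w|,\quad
J:=\int_0^t\!\!\int_{\R^3}\frac{|v(\tau,z)|^2}{(d+|x-z|)^4}dzd\tau,
\end{equation}
where $d=d(t,x)$. Moreover, $Q(d/2)\subset\Omega'$ and
\begin{equation}\label{L2}
J\le Ctd^{-2}\mu(x,d).
\end{equation}
\end{lemma}
\Pf On $Q(d/2)$ we have $d(s,y)>d/2$ and $s\le t$, hence
$Q(d/2)\subset\Omega'$. Since $\mu(x,d)\le\mu(x,\sqrt t)\le\vep_2t^{-1/2}$,
estimate \eqref{L2} is \eqref{E2} with $r=d$. Thus $J$ is finite. So is $W$, by
\eqref{W0}.

Let $d/8\le\rho<\rho'\le d/2$ and $(s,y)\in Q(\rho)$. If $0<\tau<s$ and
$(\tau,z)\notin Q(\rho')$, then
$$\sigma(s-\tau,y-z)\ge\sigma(t-\tau,x-z)-\rho
\ge\frac{\rho'-\rho}{\rho'}\,\sigma(t-\tau,x-z)
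\ge\frac{\rho'-\rho}{9d}\,(d+|x-z|).$$
We write \eqref{RF} at $(s,y)$ and split the integral into the parts outside and
inside $Q(\rho')$. By \eqref{KER},
\begin{equation}\label{L3}
|v(s,y)|\le W+\frac{Cd^4}{(\rho'-\rho)^4}J
+C\int_0^s(s-\tau)^{-\frac12}\|(v1_{Q(\rho')})(\tau)\|_\infty^2d\tau .
\end{equation}

Set $S(\rho):=\sup_{Q(\rho)}|v|$. We first check that $S(d/4)$ is finite. The
function $\mu(y,\sqrt s)$ is bounded on $Q(d/2)$. Indeed, if $d=\sqrt t$, then
$s>\frac34t$ and \eqref{R1} applies. If $d=|x|-R$, then $B(y,d/2)$ does not meet
$B_R$, so that
$$\mu(y,\sqrt s)\le CV^2R^{-2\alpha}d+\mu(y,d/2)
\le C(V^2R^{-2\alpha}d+d^{-1}+Ed^{-2}).$$
By \eqref{R1}, $s^{1/2}|v(s,y)|^2$ is then bounded on $Q(d/2)$. Since
$\int_0^s(s-\tau)^{-1/2}\tau^{-1/2}d\tau=\pi$, estimate \eqref{L3} with
$\rho=d/4$ and $\rho'=d/2$ gives $S(d/4)<\infty$.

Next, \eqref{R1} gives $|v|^2\le C\eta^{1/2}\tau^{-1/2}S(\rho')$ on $Q(\rho')$.
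Hence, for $\rho'\le d/4$,
$$S(\rho)\le W+\frac{Cd^4}{(\rho'-\rho)^4}J+C_2\eta^{\frac12}S(\rho'),$$
with $C_2$ absolute. We now fix $\vep_0$ and $K$ so that $\eta\le\vep_2$,
$C_2\eta^{1/2}\le\frac1{32}$, and $C\eta\le1$ in \eqref{R1}. The last condition
gives $|v(t,x)|\le t^{-1/2}$. With $\rho_k:=\frac d4-2^{-k}\frac d8$ we obtain
$$S(\rho_k)\le W+C\,16^kJ+\tfrac1{32}S(\rho_{k+1}),\qquad k\ge0 .$$
We iterate this inequality. Since $32^{-k}S(d/4)\to0$, we get
$S(d/8)\le C(W+J)$.\fine

For $\alpha>2$ we also need the decay of the energy. It is classical for Leray
solutions \cite{W}, and we include a short proof for the present class.

\begin{lemma}\label{ED}
Let $v_0\in L^2\cap L^p$, $1\le p\le2$, and $\gamma:=\frac32(\frac1p-\frac12)$.
Then
$$\|v(t)\|_2\le C\big(\|v_0\|_p+\|v_0\|_2^{1+4\gamma}\big)t^{-\gamma},\qquad t>0 .$$
\end{lemma}
\Pf By Corollary \ref{FE}, $Y(t):=\sup_{s\le t}s^\gamma\|v(s)\|_2$ is finite. Let
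$t\ge T:=C_3\|v_0\|_2^4$, with $C_3\ge2\vep_2^{-2}$. From \eqref{RF}, Corollary
\ref{FE} and $\gamma\le\frac34$ we get
\begin{align*}
\|v(t)\|_2&\le\|w(t)\|_2+Ct^{-\frac54}\int_0^{t/2}\|v\|_2^2ds
+C\int_{t/2}^t(t-s)^{-\frac12}\|v\|_\infty\|v\|_2ds\\
&\le Ct^{-\gamma}\big(\|v_0\|_p+\|v_0\|_2t^{-\frac14}Y(t)\big).
\end{align*}
For $t\le T$ we have $t^\gamma\|v(t)\|_2\le CT^\gamma\|v_0\|_2$. If $C_3$ is
large, it follows that $Y(t)\le C\|v_0\|_p+CT^\gamma\|v_0\|_2+\frac12Y(t)$ for
all $t>0$.\fine

\section{Space-time decay: proof of Theorem \ref{T1} for $\alpha<4$}
The continuity of $v$ and the bound $|v|\le t^{-1/2}$ are contained in Lemmas
\ref{REG} and \ref{LOC}, for every $\alpha\in[0,5)$. Fix $(t,x)\in\Omega$. Since
$\sigma\le|x|+\sqrt t\le2\sigma$, by \eqref{L1} it is enough to prove that
$W+J\le c\sigma^{-\alpha}$.

Assume first that $\sigma\le4R$. By \eqref{W0} and the definition of $\Omega'$,
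\begin{equation}\label{WB}
|w|\le VR^{-\alpha}+CE^{-1}\quad\mbox{in }\Omega' .
\end{equation}
By \eqref{L2}, \eqref{MU} and $t\le d^4E^{-2}$,
$$J\le Ct(d^{-3}+Ed^{-4})\le C(RE^{-2}+E^{-1}).$$
Thus, for every $\alpha\in[0,5)$,
\begin{equation}\label{NEAR}
|v|\le c\quad\mbox{in }\Omega\cap\{\sigma\le4R\},
\end{equation}
and \eqref{DEC} holds on this set.

Now let $\sigma>4R$ and $\alpha<4$. Then $\frac34\sigma\le d\le\sigma$. On
$Q(d/2)$ we have $\sigma(s,y)\ge\sigma/2>2R$, so Lemma \ref{HEAT} gives
$W\le c\sigma^{-\alpha}$. For $J$ we have the two bounds
$$J\le C\mu(x,d),\qquad J\le d^{-4}\int_0^t\|v(s)\|_2^2ds .$$
We distinguish four cases.
\begin{itemize}
\item[a)] $\alpha\in[0,1]$. By \eqref{MU},
$J\le C(d^{-1}+Ed^{-2})\le c\sigma^{-1}$.
\item[b)] $\alpha\in(1,2]$. For $\rho\ge R$,
$$\int_{B_\rho}|v_0|^2dy\le E+4\pi V^2\rho^{2-\alpha}\int_R^\infty s^{-\alpha}ds
\le c\rho^{2-\alpha}.$$
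Since $B(x,\rho)\subset B_{3\rho}$ for $\rho\ge d$, we get
$J\le C\mu(x,d)\le c\sigma^{-\alpha}$.
\item[c)] $\alpha\in(2,\frac52]$. Here $\|v_0\|_{3/2}+\|v_0\|_2\le c$. Lemma
\ref{ED} gives $\|v(s)\|_2^2\le cs^{-1/2}$, so $J\le c\sigma^{-3}$.
\item[d)] $\alpha>\frac52$. Choose $p\in(1,\frac65)$ with $\alpha p>3$. Then
$\|v_0\|_p+\|v_0\|_2\le c$ and $2\gamma>1$. Corollary \ref{FE} and Lemma \ref{ED}
give
\begin{equation}\label{TOT}
\int_0^\infty\|v(s)\|_2^2ds\le c,
\end{equation}
so $J\le c\sigma^{-4}$.
\end{itemize}
Since $\sigma>4R$, in each case $J\le c\sigma^{-\alpha}$. This proves item
i).\fine

\section{Asymptotic profile: proof of Theorem \ref{T2} and of Theorem \ref{T1}
for $\alpha\ge4$}
We begin with Theorem \ref{T2}. Let $\beta:=\min\{\alpha,\frac72\}$, so that
$\delta<2\beta-5$. Assumption \eqref{H} holds with the exponent $\beta$ and the
same $R$ and $E$. By item i), $|v|\le c\sigma^{-\beta}$ in $\Omega$, and
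\eqref{TOT} holds.

Set $L:=R+K^2E$. The set $\Omega$ contains $\{t>0,\ \sigma>L\}$, and the set
$\{t>0,\ \sigma<\rho\}$ has measure $\frac{4\pi}3\rho^5$. Therefore
\begin{equation}\label{MOM}
\int_0^\infty\!\!\int_{\R^3}\sigma(s,y)^\delta|v|^2dyds
\le cL^\delta+c\int_L^\infty\rho^{4+\delta-2\beta}d\rho\le c .
\end{equation}
In $\Omega$ we have $\sigma\ge\min\{R,K^2E\}$. Hence $v$, $w$ and
$F:\mathcal M$ are bounded there by $c$, see \eqref{WB} and \eqref{TOT}. So we
only need to prove \eqref{PRO} when $\sigma=\sigma(t,x)>2L$.

Let $Q:=Q(\sigma/2)$. On $Q$ we have $\sigma(s,y)>\sigma/2>L$, and
$\iint_Q|F(t-s,x-y)|dyds\le C\sigma$. Thus the part of the integral in \eqref{RF}
over $Q$ is at most $c\sigma^{1-2\beta}\le c\sigma^{-4-\delta}$. In the remaining
part we freeze the kernel, in the spirit of \cite{FM,BV}. We claim that, for
$0<s<t$ and all $y$,
\begin{equation}\label{FRE}
\big|(1-1_Q(s,y))F(t-s,x-y)-F(t,x)\big|\le C\sigma^{-4-\delta}\sigma(s,y)^\delta .
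\end{equation}
If $\sigma(s,y)\ge\sigma/2$, this holds because both terms on the left are at
most $C\sigma^{-4}$. Otherwise $(s,y)\notin Q$, and
$\sigma(t-\theta s,x-\theta y)\ge\sigma/2$ for $\theta\in[0,1]$. By \eqref{KER}
the left-hand side is then at most
$C(|y|\sigma^{-5}+s\sigma^{-6})\le C\sigma^{-5}\sigma(s,y)$, and \eqref{FRE}
follows since $\delta\le1$. We multiply \eqref{FRE} by $|v(s,y)|^2$, integrate,
and use \eqref{MOM}. This proves \eqref{PRO}.\fine

We now complete the proof of Theorem \ref{T1}. By \eqref{NEAR}, it is enough to
consider the points of $\Omega$ with $\sigma>4R$.

Let $\alpha=4$. Estimates \eqref{PRO}, \eqref{TOT} and \eqref{W1} give
$$\big|v-\tfrac12\nabla H\times A(\tfrac\sigma2)\big|\le c\sigma^{-4}.$$
If $A$ is bounded, \eqref{DEC} follows from \eqref{KER}. Conversely, assume
\eqref{DEC}. For $r>2L$ choose $(t,x)$ with $|x|=\sqrt t=2r$ and
$x\cdot A(r)=0$. At this point $\nabla H$ is parallel to $x$, and its length is a
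fixed positive multiple of $r^{-4}$. Hence $A(r)$ is bounded. This proves item
ii).

Let $\alpha\in(4,5)$. Then $A(r)$ has a limit $A_\infty$, and
$|A(r)-A_\infty|\le cr^{4-\alpha}$ for $r\ge R$. Estimate \eqref{PRO} with
$\delta=\alpha-4$, together with \eqref{W1}, gives
\begin{equation}\label{EXP}
\big|v-\tfrac12\nabla H\times A_\infty+F:\mathcal M(t)\big|\le c\sigma^{-\alpha}.
\end{equation}
Since $F:I=0$, the conditions in iii) imply \eqref{DEC}.

Conversely, assume \eqref{DEC}. Fix $t>0$ and $x\ne0$, write \eqref{EXP} at
$(t,\lambda x)$, multiply by $\lambda^4$ and let $\lambda\to\infty$. By
\eqref{FAR}, the function
$$\mathcal M_{jk}(t)\partial_j\partial_k\Gamma(x)
=\frac{3x\cdot\mathcal M(t)x-|x|^2\,{\rm tr}\,\mathcal M(t)}{4\pi|x|^5}$$
has zero gradient. It is homogeneous of degree $-3$, so it vanishes. Hence the
symmetric matrix $\mathcal M(t)$ is a multiple of the identity, and
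$F:\mathcal M(t)=0$. Finally we write \eqref{EXP} for $|x|=\sqrt t\to\infty$ with
$x\cdot A_\infty=0$, and obtain $A_\infty=0$. This proves item iii).\fine

\section{Optimality of the regular region: proof of Theorem \ref{T3}}
We show that a vortex ring of amplitude $a$ produces, within a time independent
of $a$, a velocity of order $a$ at a distance of order $a$. In this section
$(r,\theta,z)$ are cylindrical coordinates, and $\int_\Pi$ is the integral over
the half plane $r>0$ with respect to $drdz$.

Fix a nonnegative axisymmetric $\xi_0\in C_0^\infty(\R^3)$, $\xi_0\ne0$, and set
$$U:={\rm curl}\,\big(\Gamma*(\xi_0\,e_3\times x)\big).$$
From now on all constants may depend on $\xi_0$, but not on $a$. The field $U$ is
axisymmetric without swirl, and belongs to $H^k(\R^3)$ for all $k$. Its vorticity
$r\xi_0e_\theta$ has compact support and zero mean, so
$|U(x)|\le C(1+|x|)^{-3}$. Thus $v_0:=aU$ satisfies \eqref{H} with
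\begin{equation}\label{PAR}
\alpha=3,\qquad V=Ca,\qquad R=Ca^{\frac12},\qquad E=a^2\|U\|_2^2 .
\end{equation}

We use the following classical facts, see \cite{LMNP,GS}. There is a global
solution $v$, axisymmetric without swirl, which belongs to $C([0,\infty);H^k)$
for all $k$. Its vorticity is $\omega e_\theta$, where
$\omega=\partial_zv_r-\partial_rv_z$ and $\xi:=\omega/r$ satisfy
\begin{gather}
\omega_t+\partial_r(v_r\omega)+\partial_z(v_z\omega)
=\partial_z^2\omega+\partial_r(2\xi+r\partial_r\xi),\label{VOR}\\
0\le\xi\le a\|\xi_0\|_\infty,\qquad
\int_\Pi\omega\le G:=\int_\Pi\omega(0),\qquad
\int_\Pi r^2\omega=\int_\Pi r^2\omega(0).\label{CON}
\end{gather}
The three right-hand sides in \eqref{CON} are fixed multiples of $a$. The
vorticity solves a linear parabolic system with compactly supported data, whose
coefficients are bounded together with their derivatives. So it is rapidly
decreasing in $x$ together with its derivatives, locally uniformly in $t$. We set
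$$\mathcal E(t):=\int_\Pi r|v|^2=\frac{\|v(t)\|_2^2}{2\pi},\qquad
D(t):=\int_\Pi v_z\omega .$$

\begin{lemma}\label{RING}
There are $b,t_0>0$, independent of $a$, such that $D(t)\ge baG$ for all
$t\in[0,t_0]$.
\end{lemma}
\Pf The energy equality and \eqref{CON} give
$\mathcal E'=-2\int_\Pi\xi r^2\omega\ge-Ca^2$. Since $\mathcal E(0)$ is a fixed
multiple of $a^2$, we have $\mathcal E(t)\ge\mathcal E(0)/2$ on an interval
$[0,t_0]$ independent of $a$.

We integrate by parts and use $\partial_zv_z=-\partial_rv_r-v_r/r$, together with
$v_r=0$ on the axis. This gives
\begin{equation}\label{POS}
D=\int_\Pi\frac{v_r^2}r+\frac12\int_\R v_z^2\big|_{r=0}\,dz .
\end{equation}
Identities of this type are known for axisymmetric Euler flows, see for instance
\cite{CJ}.

Let $\Psi(r,z):=\int_0^rv_z(r',z)r'dr'$, so that $\partial_r\Psi=rv_z$ and
$\partial_z\Psi=-rv_r$. Denote by $\|\cdot\|$ the $L^2$ norm in $z$ at fixed $r$.
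The Cauchy-Schwarz inequality gives $\|\Psi\|^2\le r^2\mathcal E/2$ and
$\sup_z\Psi^2\le2r\|\Psi\|\,\|v_r\|$. Hence
$\int_\R\Psi^6dz\le r^6\mathcal E^2\|v_r\|^2$, and by \eqref{POS}
$$\int_\Pi r^{-7}\Psi^6\le\mathcal E^2D .$$
Another integration by parts gives $\mathcal E=\int_\Pi\Psi\omega$. The boundary
term is at most $r\mathcal E^{1/2}\|v_z\|$, and it tends to zero along a sequence
$r\to\infty$ because $\int_0^\infty r\|v_z\|^2dr<\infty$. By H\"older's
inequality, \eqref{CON} and $r^{8/5}\le1+r^2$,
$$\mathcal E\le(\mathcal E^2D)^{\frac16}
\Big(\int_\Pi\xi^{\frac15}r^{\frac85}\omega\Big)^{\frac56}
\le Ca\,\mathcal E^{\frac13}D^{\frac16}.$$
Thus $D\ge(Ca)^{-6}\mathcal E^4$. On $[0,t_0]$ this is at least a fixed positive
multiple of $a^2$, hence of $aG$.\fine

Let $\ell:=bat_0/16$, and take $a$ so large that $\ell\ge2$ and $ba\ge4$. Choose
a smooth function $\psi(z)$ with
$$-4\ell\le\psi\le0,\qquad0\le\psi'\le1,\qquad
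\psi'=1\mbox{ on }[-\ell,\ell],\qquad|\psi''|\le1 .$$
Set $g(t):=\sup_{|z|\ge\ell}|v(t,x)|$. We multiply \eqref{VOR} by $\psi$ and
integrate. The boundary term on the axis is nonnegative, since $\psi\le0\le\xi$.
So
$$\frac d{dt}\int_\Pi\psi\omega
=\int_\Pi(\psi'v_z+\psi'')\omega-2\int_\R\psi\,\xi\big|_{r=0}\,dz
\ge D(t)-(g(t)+1)G .$$
The increment of $\int_\Pi\psi\omega$ over $[0,t_0]$ is at most $4\ell G$. By
Lemma \ref{RING},
$$\int_0^{t_0}g(t)dt\ge bat_0-4\ell-t_0\ge\tfrac12bat_0 .$$
Therefore the inequality $t^{1/2}g(t)\le\frac15bat_0^{1/2}$ cannot hold on all of
$(0,t_0)$. Hence there is a point $(t,x)$ with
$$0<t<t_0,\qquad|x|\ge\ell,\qquad t^{\frac12}|v(t,x)|>\tfrac15bat_0^{\frac12}.$$
Set $\kappa:=bt_0^{3/4}/(32\|U\|_2)$. By \eqref{PAR},
$\kappa E^{1/2}t^{1/4}\le\ell/2$. Given $N$, for $a$ large enough we also have
$NR<\ell/2$, $t_0<E^2/N$ and $\frac15bat_0^{1/2}>N$. This proves Theorem
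\ref{T3}.\fine

\end{document}
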